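# The toric Thomas–Yau criterion on all projective toric manifolds, and its sharp phase range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoppa characterised the existence of supercritical special Lagrangian sections in the mirror of a toric manifold by phase inequalities for periods. He assumed that the manifold is weak Fano, the dual line bundle is ample, and the Kähler class is generic. We remove these three hypotheses and include the critical phase. We then show that this range of phases is optimal: in every dimension $n\ge3$ and at every subcritical phase, existence can depend on the Kähler form within its class. In particular, the subcritical deformed Hermitian Yang–Mills equation admits no cohomological solvability criterion.

## 1. Introduction

### 1.1 Setting

Let $X$ be a projective toric manifold of dimension $n\ge2$, with ray generators $v_1,\dots,v_m$ and toric divisors $D_j$. Let $\omega$ be a torus-invariant Kähler form in the class $\sum\lambda_jD_j$. Its moment polytope is
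$$P=P(\lambda)=\{u\in\mathbb R^n:\ell_j(u)\ge0\ \text{for all } j\},\qquad \ell_j(u)=\langle v_j,u\rangle+\lambda_j .$$
For an integer $k>0$ put $t=2\pi k$. The Landau–Ginzburg mirror of $(X,k\omega)$ is
$$Y=\mathbb C^n/2\pi i\mathbb Z^n,\qquad \Omega=dw_1\wedge\dots\wedge dw_n,\qquad W_t=\sum_je^{-\langle v_j,w\rangle-t\lambda_j}.$$

Write $dd^c=\frac i{2\pi}\partial\bar\partial$. On the open orbit, an invariant closed real $(1,1)$-form $\beta$ in the class $\sum a_jD_j$ equals $dd^cf_\beta(\log|x_1|^2,\dots,\log|x_n|^2)$. The gradient $\mu_\beta=\nabla f_\beta$ extends to $X$, and we normalise it by $\langle v_j,\mu_\beta\rangle=-a_j$ on $D_j$. Then $\mu_\beta=\sigma_\beta\circ\mu_\omega$ for a continuous map $\sigma_\beta:P\to\mathbb R^n$. The *SYZ section* of a line bundle with invariant Chern form $\beta$ is
$$\{tu+2\pi i\sigma_\beta(u):u\in\operatorname{int}P\}\subset Y.$$
Changing the Hermitian metric moves it by a Hamiltonian isotopy.

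Fix a line bundle $L$. Let $\mathcal L$ be the SYZ section of $L^k$ with Chern form $-k\alpha$, so that $\alpha\in c_1(L^\vee)$. The restriction of $\Omega$ to $\mathcal L$ has density $t^n\det(D^2f_\omega-iD^2f_\alpha)$. Hence, as in [LYZ], $\mathcal L$ is special exactly when $\alpha$ solves the deformed Hermitian Yang–Mills (dHYM) equation
$$\Theta_\omega(\alpha):=\sum_{j=1}^n\arctan\nu_j=\Theta\quad\text{(a constant)},$$
where the $\nu_j$ are the eigenvalues of $\omega^{-1}\alpha$. The equation is elliptic. By the strong maximum principle a class contains at most one solution, which is therefore torus-invariant.

If $c_1(L^\vee)$ contains a smooth solution, we say that $\mathcal L$ *is isotopic to a special section of phase* $\Theta$. The phase is *supercritical* if $\Theta>(n-2)\pi/2$, *critical* if $\Theta=(n-2)\pi/2$, and *subcritical* if $|\Theta|<(n-2)\pi/2$. Replacing $L$ by $L^\vee$ changes the sign of $\Theta$.

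For a toric subvariety $V=\bigcap_{j\in J}D_j$ of codimension $r=|J|$, put
$$I_V=\int_V(\alpha+i\omega)^{\dim V},\qquad S_V=L^k\Big(\sum_{j\in J}D_j\Big)\Big|_V .$$
We have $S_V[-r]=R\mathcal Hom(\mathcal O_V,L^k)$, so dualising $\mathcal O_X\to\mathcal O_V$ gives a nonzero morphism $S_V[-r]\to L^k$. As in [S1], we use the mirror equivalence of [FLTZ, Ku], which holds for every projective toric manifold. It turns these morphisms into morphisms
$$\mathcal L_V[-\operatorname{codim}V]\longrightarrow\mathcal L$$
in the mirror Fukaya category. This is our only use of the equivalence.

### 1.2 Previous results

The main theorem of Stoppa [S1] assumes that $X$ is weak Fano, $L^\vee$ is ample, and $[\omega]$ is *generic*, meaning that $\operatorname{Im}(I_X\overline{I_V})\neq0$ for all toric $V\subsetneq X$. It says that, for large $k$, $\mathcal L$ is isotopic to a supercritical special section if and only if
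$$\arg\Big((-1)^{\operatorname{codim}V}\int_{[\mathcal L_V]}e^{-W_t}\Omega\Big)<\arg\int_{\mathcal L}e^{-W_t}\Omega\quad\text{for all }V.$$
His objects $\mathcal L_V$ are thickened versions of ours. For general toric $X$ he obtains only a statement about asymptotic expansions over complex cycles, with no known relation to $\mathcal L$ or to exact triangles [S1, §2.5]. He asks for extensions beyond the weak Fano case and beyond supercritical phase [S1, §1.3].

Later work compares dHYM solvability with Bridgeland stability on surfaces [Fan, Mä] and on some threefolds [S2], and constructs symmetric multi-sections [S3]. Numerical criteria for the dHYM equation are known at supercritical phase [Ch, CLT] and, recently, at critical phase [FLZZ].

At subcritical phase, criteria are known for Calabi-symmetric Kähler forms on particular manifolds [JS, J]. Several specific numerical conditions are known to fail in general; see [COS] and its references. To my knowledge, it was not known whether solvability depends only on the cohomology classes.

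### 1.3 New results

**Theorem A.** *Let $X$ be any projective toric manifold, $\omega$ any invariant Kähler form, and $L$ any line bundle. For all sufficiently large $k$ there is a homomorphism*
$$\Gamma_t:K(X)\to H_n(Y,\{\operatorname{Re}W_t\gg0\};\mathbb Z),$$
*independent of $L$, which sends every line bundle to the class of a prolongation of its SYZ section and has the following properties. For toric $V\subseteq X$ put*
$$Z_V=\frac{(-1)^{\operatorname{codim}V}}{(-2\pi i)^n}\int_{\Gamma_t(S_V)}e^{-W_t}\Omega,\qquad \Delta_k(V)=\frac{\operatorname{Im}(Z_X\overline{Z_V})}{k^{\,n+\dim V}}.$$

*(a) $\mathcal L$ is isotopic to a supercritical special section if and only if $\Delta_k(V)>k^{-1/2}$ for all toric $V\subsetneq X$, including the fixed points.*

*(b) If $[\omega]$ is generic, this is equivalent to $\Delta_k(V)>0$ for all such $V$, that is, to $\arg Z_X-\pi<\arg Z_V<\arg Z_X$ for suitable branches of the argument.*

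*(c) $\mathcal L$ is isotopic to a critical special section if and only if $\Delta_k(V)>k^{-1/2}$ whenever $0<\dim V<n$, and $|\Delta_k(V)|\le k^{-1/2}$ for the fixed points.*

The prolongation is described in §2. Example 3.2 shows that a positive margin in (a) is necessary for non-generic classes. Part (c) uses the preprint [FLZZ]; nothing else in this paper does.

Applied to $L$ and $L^\vee$, Theorem A covers all phases with $|\Theta|\ge(n-2)\pi/2$. No other phase can be added.

**Theorem B.** *Let $n\ge3$ and $|\Theta|<(n-2)\pi/2$. There are a toric Fano $n$-fold $X$, a line bundle $L$, and cohomologous invariant Kähler forms $\omega,\omega'$ such that:*

*(i) $c_1(L^\vee)$ contains a smooth form $\alpha$ with $\Theta_\omega(\alpha)=\Theta$;*

*(ii) $c_1(L^\vee)$ contains no smooth form $\alpha'$ with $\Theta_{\omega'}(\alpha')$ constant.*

*With $L$ fixed, every Kähler class near $[\omega]$ contains such a pair of forms, for a nearby phase. For every $n\ge4$ there are such examples, at a suitable subcritical phase, with $L^\vee$ ample.*

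The forms $\omega$ and $\omega'$ give the same potential, category and periods. So no condition on these data can characterise the existence of subcritical special sections. For $n\geq4$ this remains true under all the other hypotheses of [S1]. Theorem B concerns sections, and does not exclude special Lagrangians that are not sections.

**Sources of ideas.** The reduction to a numerical criterion follows [S1]. The admissible sections of §2 are modelled on those of Abouzaid and Hanlon [Ab, Ha]. The period computation replaces the weak Fano results of Iritani and Fang [Ir, Fa], and is in the spirit of the tropical method of [AGIS]. The reduction to plane curves in §4 comes from [JS, J]. Using a Legendre-type transform to pass through a singularity is familiar from local singular solutions of the special Lagrangian equation [NV, WY, MS].

## 2. Periods on an arbitrary projective toric manifold

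Write $\mathbf 1=(1,\dots,1)$. Choose $\epsilon>0$ such that $P(\lambda')$ has the same normal fan as $P$ whenever $|\lambda'-\lambda|_\infty\le2\epsilon$. For $u\in P(\lambda+2\epsilon\mathbf 1)$, the $v_j$ with $\ell_j(u)\le2\epsilon$ then span a cone of the fan, because $u$ lies on the corresponding facets of some such $P(\lambda')$. In particular these $v_j$ are linearly independent.

It follows that there are smooth maps $\sigma_j:P(\lambda+2\epsilon\mathbf 1)\to\mathbb R^n$ with
$$\operatorname{supp}\sigma_j\subset\{\ell_j<2\epsilon\},\qquad\langle v_l,\sigma_j\rangle=-\delta_{jl}\ \text{ on }\{\ell_l\le\epsilon\}.\tag{1}$$
Indeed, these conditions have constant solutions locally, and we patch them by a partition of unity. Put $\sigma_a=\sum a_j\sigma_j$.

Fix a small $\delta\in(0,\epsilon)$; finitely many values will be excluded below. Set
$$Q=P(\lambda+\delta\mathbf 1),\qquad Y_t^+=\{\operatorname{Re}W_t\ge e^{\delta t}/2\}.$$
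For $a\in\mathbb Z^m$, call a continuous map $\sigma:Q\to\mathbb R^n$ *$a$-admissible* if $\langle v_j,\sigma\rangle=-a_j$ on $\{\ell_j\le0\}$ for each $j$. Let $C_t(\sigma)$ be the chain $Q\ni u\mapsto tu+2\pi i\sigma(u)$.

On this chain the $j$-th term of $W_t$ has modulus $e^{-t\ell_j(u)}$, and it is positive when $\ell_j(u)\le0$. So $\operatorname{Re}W_t\ge e^{\delta t}-m$ on the boundary. For $t$ large, independently of $a$ and $\sigma$, the chain therefore defines a class in $H_n(Y,Y_t^+)$.

**Lemma 2.1.** *There is a homomorphism $\Gamma_t^0:K(X)\to H_n(Y,Y_t^+)$ sending $\mathcal O(\sum a_jD_j)$ to $[C_t(\sigma)]$ for every $a$-admissible $\sigma$. Every SYZ section of this line bundle extends to such a chain.*

*Proof.* The $a$-admissible maps form a convex set containing $\sigma_a$, so the class depends only on $a$. Adding an integer vector to $\sigma$ does not change the chain, so the class depends only on the line bundle.

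The ring $K(X)$ is the quotient of $\mathbb Z[\operatorname{Pic}X]$ by the ideal generated by the products $\prod_{j\in J}(1-[\mathcal O(D_j)])$ with $\bigcap_{j\in J}D_j=\emptyset$; see [BH]. For such $J$, the supports of the $\sigma_j$, $j\in J$, have no common point. Triangulate $Q$ so finely that each simplex misses one of these supports. Then
$$\sum_{J'\subset J}(-1)^{|J'|}\,C_t\Big(\sigma_a+\sum_{j\in J'}\sigma_j\Big)=0,$$
since the terms cancel in pairs on each simplex. Thus $\Gamma_t^0$ is well defined.

Finally put $r(u)=u+\sum_j\min(\ell_j(u),0)\,\sigma_j(u)$ for $u\in Q$. If $\ell_j(u)\le\epsilon$, then $\ell_j(r(u))=\max(\ell_j(u),0)$ by (1). Otherwise $\ell_j(r(u))>0$, because $\delta$ is small. So $r$ retracts $Q$ onto $P$, and $\sigma_\beta\circ r$ is an admissible extension of $\sigma_\beta$. ∎

Let $\widehat\Gamma_X=\prod_j\Gamma(1+D_j)$ and $\operatorname{Ch}=\sum_p(2\pi i)^p\operatorname{ch}_p$. Fix a norm on $K(X)\otimes\mathbb R$.

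**Proposition 2.2.** *There is $c>0$ such that, for large $t$, $\Gamma_t^0$ lifts to a homomorphism $\Gamma_t:K(X)\to H_n(Y,\{\operatorname{Re}W_t\gg0\};\mathbb Z)$ satisfying*
$$\int_{\Gamma_t(E)}e^{-W_t}\Omega=\int_Xe^{t[\omega]}\,\widehat\Gamma_X\operatorname{Ch}(E)+O(\|E\|e^{-ct}).\tag{2}$$

For a line bundle $E$, the class $\Gamma_t(E)$ is thus represented by the SYZ section, extended over $Q$ and completed by a chain in $Y_t^+$. This is the prolongation in Theorem A.

*Proof.* The group $K(X)$ is free of finite rank and generated by line bundles. It therefore suffices to construct a lift satisfying (2) for one fixed $E=\mathcal O(\sum a_jD_j)$. We can then define $\Gamma_t$ on a basis and extend linearly.

**Step 1: the compact part.** Let $\mathcal V(b)=\frac1{n!}\int_X(\sum b_jD_j)^n$. This is the volume of $P(b)$ when $|b-\lambda|_\infty\le2\epsilon$. Suppose $|\lambda'-\lambda|_\infty\le\delta$. By (1), for small real $\eta$ the map $u\mapsto u+\eta\sigma_a(u)$ takes $P(\lambda')$ diffeomorphically onto $P(\lambda'+\eta a)$. Hence
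$$\int_{P(\lambda')}\det(\mathrm{Id}+\eta D\sigma_a)\,du=\mathcal V(\lambda'+\eta a).\tag{3}$$
Both sides are polynomials in $\eta$, so (3) holds for all $\eta\in\mathbb C$.

By (1), on $C_t(\sigma_a)$ we have $W_t=\sum_je^{-t\ell_j(u)}+O(e^{-\epsilon t})$. Let $G_1,\dots,G_m$ be independent random variables with distribution function $\exp(-e^{-x})$. Then
$$\exp\Big(-\sum_je^{-t\ell_j(u)}\Big)=\operatorname{Prob}\big(u\in P(\lambda-G/t)\big).$$
By Fubini's theorem,
$$\int_{C_t(\sigma_a)}e^{-W_t}\Omega=\mathbb E\int_{Q\cap P(\lambda-G/t)}\det(t\,\mathrm{Id}+2\pi iD\sigma_a)\,du+O(t^ne^{-\epsilon t}).$$
When $|G|_\infty\le\delta t$, the inner integral equals $\mathcal V(t\lambda+2\pi ia-G)$ by (3). The $G_j$ have exponentially decaying tails, and $\mathbb E\,e^{-xG_j}=\Gamma(1+x)$. So, up to an exponentially small error, the period equals
$$\mathbb E\,\mathcal V(t\lambda+2\pi ia-G)=\int_Xe^{t[\omega]+2\pi ic_1(E)}\prod_j\Gamma(1+D_j).$$
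This is the main term of (2). It remains to prolong the chain inside $Y_t^+$ at negligible cost.

**Step 2: moving the boundary into a fibre.** Put $R=e^{\delta t}$. For $u\in\partial Q$, let $w(u)$ be the corresponding point of $C_t(\sigma_a)$, and let $R(u)=\sum_je^{-t\ell_j(u)}\in[R,mR]$. By (1), uniformly for bounded $\zeta\in\mathbb C$,
$$W_t\big(w(u)+\zeta\sigma_{\mathbf 1}(u)\big)=e^\zeta R(u)+O(e^{-\epsilon t}).$$
By Rouché's theorem, this equals $R$ for a unique $\zeta(u)=\log(R/R(u))+o(1)$. By the implicit function theorem, $\zeta$ is continuous in $(u,t)$ and smooth on each facet, with $u$-derivative $O(t)$.

The collar $w(u)+s\zeta(u)\sigma_{\mathbf 1}(u)$, $0\le s\le1$, lies in $Y_t^+$ and contributes $O(t^ne^{-R/2})$ to the period. After attaching it, the boundary is a cycle $b_t$ in the fibre $F_t=W_t^{-1}(e^{\delta t})$, depending continuously on $t$.

**Step 3: the tail.** Put $\tau=e^t$ and $x_j=e^{-w_j}$, and embed $Y$ as a closed subset of $\mathbb C^{2n}$ by $(x,x^{-1})$. The family $W_t=\sum\tau^{-\lambda_j}x^{v_j}$ is definable in the real field with real power functions. This structure is o-minimal and polynomially bounded [Mi]. We use cell decomposition, uniform finiteness, triangulation and Hardt triviality for definable sets [vdD].

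The number of critical values of $W_t$ is uniformly bounded. For each $\delta$, the set of $\tau$ for which $\tau^\delta$ is a critical value is either bounded or contains a half-line. The second case can occur for only finitely many $\delta$, which we exclude. So for large $t$ the compact cycle $b_t$ can be moved into any nearby fibre.

Off a finite set of values, $W_t$ is a locally trivial fibration [Ve]. We can therefore move the cycle onward along a horizontal ray. Thus, for every $s$, the cycle $b_t$ is homologous in $Y_t^+$ to a cycle in $\{\operatorname{Re}W_t\ge s\}$.

We now make this homology uniform in $t$. By Hardt triviality and polynomial boundedness, there are $N>\delta$ and $\tau_1$ such that:

1. the map $(x,\tau)\mapsto(\operatorname{Re}W_t,\tau)$ is definably trivial over $\{(s,\tau):\tau\ge\tau_1,\ s\ge\tau^N\}$;
2. the family of triples $(Y_t^+,F_t,\{\operatorname{Re}W_t=\tau^N\})$ is definably trivial over $\tau\ge\tau_1$.

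At $\tau_1$, use triangulation to choose a definable cycle $b'$ homologous to $b_t$ in $F_t$, and a definable chain in $Y_t^+$ joining $b'$ to a cycle in $\{\operatorname{Re}W_t=\tau^N\}$. Transport these by the second trivialisation, and prolong to infinity by the first. We obtain a definable family of locally finite $n$-chains $T_t\subset Y_t^+$ with $\partial T_t=-b'_t$. By continuity, $b'_t$ is homologous to $b_t$ in $F_t$.

The union over $\tau_1\le\tau\le\varrho$ of the sets $T_t\cap\{\operatorname{Re}W_t\le\varrho\}$ is bounded. Its radius is a definable function of $\varrho$, so it grows at most polynomially. By uniform finiteness and the Cauchy–Crofton formula, the members of a definable family of $n$-chains have volume $O(r^n)$ in a ball of radius $r$. Also, $\Omega$ has polynomial coefficients on $\mathbb C^{2n}$. Hence, for some $N'$,
$$\int_{T_t\cap\{\operatorname{Re}W_t\le s\}}|\Omega|\le(s+\tau)^{N'} .$$
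Since $\operatorname{Re}W_t\ge\tau^\delta/2$ on $T_t$, it follows that $\int_{T_t}|e^{-W_t}\Omega|=O(e^{-t})$.

Define $\Gamma_t(E)$ as the sum of $C_t(\sigma_a)$, the collar, a chain in $F_t$ joining $b_t$ to $b'_t$, and $T_t$. The third piece contributes nothing, because a holomorphic $n$-form vanishes on a complex hypersurface. This proves (2). ∎

## 3. Proof of Theorem A

We use two existence theorems.

**Supercritical phase** ([CLT, Corollary 1.5], building on [Ch]). Let $X$ be projective, with $I_X\in e^{i\varphi}\mathbb R_{>0}$ and $0<\varphi<\pi$. Then $[\alpha]$ contains a solution of phase $n\pi/2-\varphi$ if and only if $\operatorname{Re}I_V-\cot\varphi\,\operatorname{Im}I_V>0$ for every irreducible subvariety $V\subsetneq X$.

**Critical phase** ([FLZZ, Theorem 1.3], building on an existence theorem of Fu, Yau and Zhang). Let $I_X\in\mathbb R_{<0}$. Then $[\alpha]$ contains a solution of phase $(n-2)\pi/2$ if and only if there is a Kähler form $\kappa$ such that
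$$\int_V\kappa^{p-q}\operatorname{Im}(\alpha+i\omega)^q>0$$
for every irreducible $V\subseteq X$ of dimension $p$ and all $1\le q\le\min(p,n-1)$.

In the second theorem, take $\kappa$ in a very ample class. Then $V\cdot\kappa^{p-q}$ is represented by a nonzero effective $q$-cycle, so the inequalities with $p=q$ suffice. On a projective toric manifold, every effective cycle is rationally equivalent to an effective invariant cycle [FMSS]. So in both theorems it suffices to test toric subvarieties.

A solution of phase $\Theta$ forces $I_X\in e^{i(n\pi/2-\Theta)}\mathbb R_{>0}$. Put
$$\Delta(V)=\frac{\operatorname{Im}(I_X\overline{I_V})}{n!\,(\dim V)!}.$$
Since $I_V=1$ for a point and $\operatorname{Im}I_V>0$ for a curve, we conclude:

- A supercritical solution exists if and only if $\Delta(V)>0$ for all toric $V\subsetneq X$.
- A critical solution exists if and only if $\Delta(V)=0$ for points and $\Delta(V)>0$ for toric $V$ with $0<\dim V<n$. Here the conditions for points and curves force $I_X<0$.

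Now let $V=\bigcap_{j\in J}D_j$ have codimension $r$ and dimension $d$. The Koszul resolution gives
$$(-1)^re^{t[\omega]}\operatorname{Ch}(S_V)=e^{-2\pi ik[\alpha+i\omega]}\prod_{j\in J}(1-e^{2\pi iD_j}).$$
The product equals $(-2\pi i)^r[V]$ plus terms of higher degree. Also $\widehat\Gamma_X$ has constant term $1$, and $\|S_V\|=O(k^n)$. Hence (2) yields
$$Z_V=\frac{k^d}{d!}I_V+O(k^{d-1}),\qquad\text{so}\qquad\Delta_k(V)=\Delta(V)+O(k^{-1}).$$

There are finitely many $V$. So for large $k$, the condition $\Delta_k(V)>k^{-1/2}$ is equivalent to $\Delta(V)>0$, and $|\Delta_k(V)|\le k^{-1/2}$ is equivalent to $\Delta(V)=0$. If $\Delta(V)\ne0$, then $\Delta_k(V)$ has the same sign. This proves (a), (b) and (c). ∎

**Remark 3.1.** This argument uses only the expansion (2). For weak Fano $X$, Iritani's cycles also satisfy (2), by [Ir]. So (a)–(c) hold for the integral structure used in [S1] as well.

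**Example 3.2 (the margin is necessary).** Let $X=\operatorname{Bl}_p\mathbb P^2$, with line class $H$ and exceptional curve $C$. Take $[\omega]=3H-C$ and $[\alpha]=7H-C$. Then
$$I_X=40+40i,\qquad I_C=1+i,\qquad I_{H-C}=6+2i,\qquad I_H=7+3i.$$
So $\Delta(C)=0$, all other $\Delta(V)$ are positive, and there is no supercritical solution. Put $\eta=\gamma/(2\pi k)$, where $\gamma$ is Euler's constant. Formula (2) gives
$$k^{-2}Z_X=20+20i+(8-20i)\eta+O(k^{-2}),\qquad k^{-1}Z_C=1+i+\tfrac1{2k}-i\eta+O(k^{-2}).$$
Thus $\Delta_k(C)=(10-4\gamma/\pi)/k+O(k^{-2})$. All the strict phase inequalities hold for large $k$, although no solution exists.

## 4. Proof of Theorem B

We start from a symmetric special Lagrangian that is about to stop being a section. A non-symmetric perturbation of the Kähler form makes it fold. The maximum principle then excludes every smooth solution.

### 4.1 Symmetric solutions

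Let $B=(\mathbb P^1)^{n-1}$, and let $\eta_j$ be the Fubini–Study form of area $1$ on the $j$-th factor. Fix $d_j\in\{0,\pm1\}$ with $d_1=1$. Let $N\to B$ be a line bundle with an invariant metric of Chern form $-\sum d_j\eta_j$, and put $X=\mathbb P(\mathcal O\oplus N)$. Denote the zero and infinity sections by $D_-$ and $D_+$. On their complement $X^\circ$, the function $s=\log|\cdot|^2$ satisfies $dd^cs=\sum d_j\eta_j$.

A *profile* on $[u_-,u_+]$ is a smooth function $h$, positive in the interior, with $h(u_\pm)=0$ and $h'(u_\pm)=\mp1$. Let $u(s)$ be a nonconstant solution of $u'=h(u)$. Near $s=-\infty$, the function $u-u_-$ is $e^s$ times a positive smooth function of $e^s$, and similarly near $+\infty$. If $r_j+d_ju_\pm>0$ for all $j$, the Calabi ansatz [HS]
$$\sum r_j\eta_j+d(u\,d^cs)=\sum(r_j+d_ju)\eta_j+h(u)\,ds\wedge d^cs\tag{4}$$
defines an invariant Kähler form on $X$. The choice $r_j=2$, $u_\pm=\pm1$ represents $c_1(X)$, so $X$ is a toric Fano manifold.

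Let $\mathfrak p=(a_1,\dots,a_{n-1},z_-,z_+)\in\mathbb C^{n+1}$. An *arc of phase $\Theta$* for $\mathfrak p$ is a path $z(r)$ from $z_-$ to $z_+$ along which $\operatorname{Re}(a_j+d_jz)>0$ for all $j$ and
$$z'=e^{i\theta},\qquad\theta=\Theta-\sum_j\arg(a_j+d_jz).\tag{5}$$
The arc is *graphical* if $|\theta|<\pi/2$ everywhere. It is *borderline* if $z=0$ is an interior point at which $\theta=\pi/2$, and $|\theta|<\pi/2$ elsewhere.

Put $p(z)=\prod(a_j+d_jz)$. A primitive of $p$ is locally biholomorphic along the arc, and maps it bijectively onto a segment of direction $e^{i\Theta}$. By lifting nearby segments, we see that the arc and its phase deform smoothly with $\mathfrak p$.

Given a graphical arc and a profile on $[\operatorname{Re}z_-,\operatorname{Re}z_+]$, let $z(s)$ be the point of the arc with real part $u(s)$. Define smooth real forms on $X$ by
$$\omega+i\alpha=\sum a_j\eta_j+d(z\,d^cs)=\sum(a_j+d_jz)\eta_j+z_s\,ds\wedge d^cs.\tag{6}$$
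Then $\omega$ is Kähler by (4), and $\Theta_\omega(\alpha)=\Theta$ by (5). The class is
$$[\omega+i\alpha]=\sum(a_j+d_jz_-)[\eta_j]+(z_+-z_-)[D_+].\tag{7}$$

For a function $f$ on $B$, write $(\Delta_jf)\eta_j$ for the $\eta_j$-component of $dd^cf$. Let $H$ be the height function of the first factor, so that $\Delta_1H=-\kappa H$ for a constant $\kappa>0$. Put
$$\omega_\varepsilon=\omega+\varepsilon\,dd^cH .$$
For small $\varepsilon$ this is an invariant Kähler form cohomologous to $\omega$.

**Proposition 4.1.** *Any borderline arc can be shortened, with $z_-$ arbitrarily close to $0$ and $z_+$ moved arbitrarily little, so that its parameter $\mathfrak p_0$ has the following property. For every $\mathfrak p$ near $\mathfrak p_0$ whose arc is graphical, there are a profile and a small $\varepsilon$ such that $[\alpha]$ contains no smooth form of constant phase with respect to $\omega_\varepsilon$.*

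### 4.2 Proof of Proposition 4.1

Choose $c\ge0$ so large that $y=\operatorname{Im}z+c\operatorname{Re}z$ has positive derivative along the arc. With $q=1-ic$, the arc is
$$z_0(y)=qU(y)+iy,\qquad y_-\le y\le y_+ ,$$
where $U=\operatorname{Re}z_0$. We have $U'(0)=0$, and $U'>0$ elsewhere.

Fix a profile $h$. Define $\chi_0$ on $(y_-,y_+)$, up to a constant, by $u(\chi_0'(y))=U(y)$. Then $\chi_0''=U'/h(U)$.

We use the same notation for nearby $\mathfrak p$, identifying the intervals by affine maps and rescaling $h$ accordingly.

**Step 1: the Legendre-transformed equation.** Let $M=[y_-,y_+]\times B$. For a real function $v$ on $M$ put
$$\chi=\chi_0+v,\qquad z=q\,u(\chi_y)+iy,\qquad\gamma=d_B^c(q\varepsilon H-iv),\qquad K=\sum(a_j+d_jz)\eta_j+d\gamma .$$
Here $u(\chi_y)$ is obtained from $U(y)$ by flowing along $h\,\partial_u$ for time $v_y$. So $z$ is a smooth function of $(y,v_y)$ up to the boundary, where it equals $z_\pm$.

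Define a function $\mathcal D$ and a real operator $\mathcal E$ by
$$dz\wedge K^{n-1}=(n-1)!\,\mathcal D\,dy\wedge\eta_1\wedge\dots\wedge\eta_{n-1},\qquad\mathcal E(v,\varepsilon,\mathfrak p)=\operatorname{Im}(e^{-i\Theta}\mathcal D).$$
With $K_B=\sum(a_j+d_jz)\eta_j+d_B\gamma$, expansion gives
$$dz\wedge K^{n-1}=dy\wedge\Big(z_yK_B^{n-1}+i(n-1)\,q\,h(\operatorname{Re}z)\,d_Bv_y\wedge d_B^cv_y\wedge K_B^{n-2}\Big).\tag{8}$$
At $v=\varepsilon=0$ we get $e^{-i\Theta}\mathcal D=e^{-i\Theta}p(z_0)z_0'=:\rho$, which is positive by (5). So $\mathcal E(0,0,\mathfrak p)=0$.

The form $dz\wedge K^{n-1}$ is the differential of $\int_0^z\big(\sum(a_j+d_j\zeta)\eta_j+d\gamma\big)^{n-1}d\zeta$. By Stokes' theorem, its integral over $M$ is $(n-1)!\int_{z_-}^{z_+}p\,d\zeta$, which lies in $e^{i\Theta}\mathbb R$. Hence $\mathcal E$ always has mean zero.

**Step 2: solving $\mathcal E=0$.** View $y$ as an affinely rescaled height function on $S^2$. Functions on $M$ are then circle-invariant functions on $S^2\times B$. Let $\mathcal C^l$ be the space of those of class $C^{l,1/2}$, and put $\varrho=(y-y_-)(y_+-y)$.

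The map $v\mapsto v_y$ is bounded from $\mathcal C^{l+2}$ to $\mathcal C^l$. Indeed, in a planar coordinate $\xi$ with $|\xi|^2=y-y_-$,
$$v_y=\tfrac12\int_0^1(\Delta_\xi v)(r\xi)\,r\,dr,$$
and a similar formula holds at the other pole. In particular, elements of $\mathcal C^{12}$ are $C^6$ on $M$.

On $S^2$, the Laplacian of $v$ is $(\varrho v_y)_y$, and the inner product of the gradients of invariant functions $f,g$ is $\varrho f_yg_y$. So $\varrho v_{yy}$ and $\varrho\,d_Bv_y\wedge d_B^cv_y$ define bounded linear and quadratic maps from $\mathcal C^{12}$ to $\mathcal C^{10}$. Moreover, $h(\operatorname{Re}z)/\varrho$ is smooth in $(y,v_y)$. By (8), $\mathcal E$ is therefore a smooth $\mathcal C^{10}$-valued function of $v\in\mathcal C^{12}$, $\varepsilon$ and $\mathfrak p$.

Linearise at $v=\varepsilon=0$. The variation of $z$ is $qh(U)v_y$, so the variation of $\mathcal D$ is
$$\big(p(z_0)\,q\,h(U)\,v_y\big)_y+p(z_0)z_0'\sum_j\frac{\Delta_j(q\varepsilon H-iv)}{a_j+d_jz_0}.$$
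Since $\operatorname{Im}(q/z_0')=-|z_0'|^{-2}$, the variation of $\mathcal E$ is
$$-(\mathcal Av_y)_y-\sum_j\mathcal B_j\Delta_jv+\varepsilon\kappa\,\mathcal B_1\Lambda H,\tag{9}$$
where
$$\mathcal A=\frac{\rho\,h(U)}{|z_0'|^2},\qquad\mathcal B_j=\rho\operatorname{Re}\frac1{a_j+d_jz_0},\qquad\Lambda=c+\frac{\operatorname{Im}(a_1+z_0)}{\operatorname{Re}(a_1+z_0)}.$$

The functions $\mathcal A/\varrho$ and $\mathcal B_j$ are smooth and positive on $[y_-,y_+]$, including at $y=0$. So the operator acting on $v$ in (9) is elliptic and self-adjoint on $S^2\times B$, and its kernel consists of the constants. It is an isomorphism between the mean-zero subspaces of $\mathcal C^{12}$ and $\mathcal C^{10}$.

The implicit function theorem now gives solutions $v(\varepsilon,\mathfrak p)$ of $\mathcal E=0$, depending smoothly on $(\varepsilon,\mathfrak p)$, with $v(0,\mathfrak p)=0$. By (9),
$$v(\varepsilon,\mathfrak p_0)=\varepsilon g(y)H+O(\varepsilon^2),$$
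where $g$ is the unique solution on $S^2$ of
$$(\mathcal Ag')'=\kappa\,\mathcal B_1(g+\Lambda).\tag{10}$$

**Step 3: producing a fold.** We choose $y_\pm$ and the profile so that $g''(0)\ne0$. Since $U'(0)=0$, the number $m_0=\mathcal A'(0)/\mathcal A(0)$ does not depend on these choices. Equation (10) gives
$$\kappa^{-1}\mathcal A(0)g''(0)=\mathcal B_1(0)\big(g(0)+\Lambda(0)\big)-m_0\int_{y_-}^0\mathcal B_1(g+\Lambda)\,dy.\tag{11}$$

Replace $h$ by the profile $h+Th^2$ and let $T\to\infty$. The maximum principle gives $|g|\le\max|\Lambda|$. Integrating (10) from either endpoint then gives $|\mathcal Ag'|\le C\varrho$, so
$$|g'|\le \frac{C'}{1+Th(U)},$$
with $C,C'$ independent of $T$. Hence the oscillation of $g$ tends to zero. Since $\int\mathcal B_1(g+\Lambda)\,dy=0$, the function $g$ converges uniformly to $-\bar\Lambda$, where $\bar\Lambda=\int\mathcal B_1\Lambda\,dy\big/\int\mathcal B_1\,dy$. The right side of (11) therefore tends to
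$$\mathcal B_1(0)\big(\Lambda(0)-\bar\Lambda\big)-m_0\int_{y_-}^0\mathcal B_1(\Lambda-\bar\Lambda)\,dy .$$

As $y_-\uparrow0$, this expression tends to a nonzero multiple of $\int_0^{y_+}\mathcal B_1(\Lambda-\Lambda(0))\,dy$. The integrand is real-analytic. It is not identically zero, since $\Lambda'(0)=1/\operatorname{Re}a_1$. So the integral is nonzero after an arbitrarily small decrease of $y_+$.

Choosing first $y_+$, then $y_-$, then $T$, we obtain $g''(0)\ne0$. From now on $h$ denotes the new profile.

At $\mathfrak p_0$ we have $\chi_0''(0)=0$, and so
$$\chi_{yy}(0,x)=\varepsilon g''(0)H(x)+O(\varepsilon^2),\qquad x\in B.$$
The function $H$ takes both signs. Fix $\varepsilon\neq0$ small enough for this expansion to take a negative value, and for Steps 4 and 5. The smallness requirements in those steps are uniform in $\mathfrak p$. By continuity, for all $\mathfrak p$ near $\mathfrak p_0$,
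$$\chi_{yy}<0\quad\text{at some interior point of }M.\tag{12}$$
Fix such a $\mathfrak p$ whose arc is graphical.

**Step 4: convex branches solve the dHYM equation.** For a function $\psi$ on an open subset of $X^\circ$, write
$$\alpha[\psi]=\sum(\operatorname{Im}a_j+c\operatorname{Re}a_j)\eta_j+dd^c\psi-c\,\omega_\varepsilon .$$
Near an interior point of $M$ where $\chi_{yy}>0$, the equation $s=\chi_y(y,x)$ defines $y$ as a function on an open subset of $X^\circ$. Call $\tilde\psi=sy-\chi$ the corresponding *branch*. We claim that
$$\Theta_{\omega_\varepsilon}(\alpha[\tilde\psi])=\Theta.\tag{13}$$

We have $d^c\tilde\psi=y\,d^cs-d_B^cv$. Therefore
$$\omega_\varepsilon+i\alpha[\tilde\psi]=\sum a_j\eta_j+d(z\,d^cs+\gamma)=K+dz\wedge d^cs .$$
Since $\dim_{\mathbb R}M=2n-1$, we have $K^n=0$. So the top power of this form is
$$n!\,\mathcal D\,\chi_{yy}^{-1}\,ds\wedge d^cs\wedge\eta_1\wedge\dots\wedge\eta_{n-1}.$$
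The function $e^{-i\Theta}\mathcal D$ is real and close to $\rho>0$. Hence (13) holds modulo $2\pi$.

To determine the multiple of $2\pi$, restrict to the complex hyperplane $\{dy=d^cy=0\}$. It projects isomorphically onto $TB$, and on it $d^cs=d^c_Bv_y$. The restricted form is
$$K_B+q\,h(\operatorname{Re}z)\,d_Bv_y\wedge d_B^cv_y=\sum(a_j+d_jz_0)\eta_j+O(\varepsilon).$$
By (5), its phase is within $\pi/2+O(\varepsilon)$ of $\Theta$. By Cauchy interlacing, restriction to a hyperplane changes the phase by less than $\pi/2$. This proves (13).

Next consider the ends. Near $y_-$, the function $\chi$ is $(y-y_-)\log(y-y_-)$ plus a $C^6$ function. So $\chi_{yy}>0$ there, and $e^s$ is $y-y_-$ times a positive $C^5$ function. Thus $y$ and
$$\tilde\psi-y_-s=(y-y_-)\chi_y-\chi$$
are $C^5$ functions of $(e^s,x)$, and they extend across $D_-$. In the same way $\tilde\psi-y_+s$ extends across $D_+$. By continuity, (13) holds along $D_\pm$ as well.

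**Step 5: there is no smooth solution.** Suppose that $\alpha'\in[\alpha]$ is smooth and $\Theta_{\omega_\varepsilon}(\alpha')=\Theta'$ is constant.

We first show that $\Theta'=\Theta$. We have $(1-C|\varepsilon|)\omega\le\omega_\varepsilon\le(1+C|\varepsilon|)\omega$. By the min–max principle, passing from $\omega$ to $\omega_\varepsilon$ multiplies each eigenvalue of $\alpha$ by $1+O(\varepsilon)$. Hence $\Theta_{\omega_\varepsilon}(\alpha)=\Theta+O(\varepsilon)$, however large the eigenvalues are. Comparing at the extrema of a potential for $\alpha'-\alpha$ gives $\Theta'=\Theta+O(\varepsilon)$. Both numbers are arguments of $\int_X(\omega+i\alpha)^n$, so they are equal.

Since the arc is graphical, $\chi_0$ is strictly convex. Let $\psi_0(s)$ be its Legendre transform. By (6) and the $dd^c$-lemma, $\alpha'=\alpha[\psi_1]$ for some $\psi_1$ such that $\psi_1-\psi_0$ is smooth on $X$. Define
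$$\psi(s,x)=\max_{y\in[y_-,y_+]}\big(sy-\chi(y,x)\big).$$
The maximum is attained in the interior, because $\chi_y\to\pm\infty$ as $y\to y_\pm$. For large $|s|$, the function $\psi$ coincides with one of the end branches of Step 4. So $f=\psi-\psi_1$ extends continuously to $X$ and is $C^2$ near $D_\pm$.

We claim that $f$ is constant near any point $o$ where it attains its maximum. If $o\in D_\pm$, this follows from (13) and the strong maximum principle.

Otherwise let $(s,x)$ be the coordinates of $o$, and let $y$ be any maximiser in the definition of $\psi(s,x)$. Restrict $\psi_1$ to the radial ray through $o$ in its fibre. The function
$$(s',y')\mapsto s'y'-\chi(y',x)-\psi_1(s')$$
has a maximum at $(s,y)$. Its Hessian is negative semidefinite and has off-diagonal entry $1$. Therefore
$$\chi_{yy}(y,x)>0.\tag{14}$$
The branch $\tilde\psi$ through $(y,x)$ satisfies $\tilde\psi\le\psi$, with equality at $o$. So $\tilde\psi-\psi_1$ has a local maximum at $o$. By (13) and the strong maximum principle it is constant near $o$. Since $\tilde\psi-\psi_1\le f\le f(o)$, the claim follows.

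As $X$ is connected, $f$ is constant. Hence $\psi$ is smooth on $X^\circ$, and (14) holds for every $(s,x)$ and every maximiser $y$. Such a maximiser must equal $\psi_s(s,x)$. As $s$ ranges over $\mathbb R$, the continuous function $\psi_s(\cdot,x)$ takes every value in $(y_-,y_+)$. So $\chi_{yy}>0$ throughout the interior of $M$, contradicting (12). ∎

### 4.3 From borderline arcs to line bundles

Take a borderline arc of phase $\Theta$, shortened as in Proposition 4.1 and parametrised so that $z(0)=0$. Replace $a_1$ by $e^{i\varsigma}a_1$, and solve (5) with the same $\Theta$ and initial point. The resulting angle $\theta(\varsigma,r)$ satisfies $\partial_\varsigma\theta(0,0)=-1$. For small $\varsigma>0$ we therefore have $\theta(\varsigma,r)<\theta(0,r)\le\pi/2$ near $r=0$. Elsewhere $|\theta|<\pi/2$ by compactness. So the new arc is graphical.

Being graphical is an open condition. Keeping $\Theta$ fixed, perturb the $a_j$ so that their imaginary parts are rational. Then move the endpoints slightly along the arc so that $\operatorname{Im}z_\pm\in\mathbb Q$. This is possible because $\operatorname{Im}z$ is real-analytic and nonconstant along the arc.

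By (7), $[\alpha]$ is now rational. Multiplying $\omega$, $\omega_\varepsilon$ and $\alpha$ by a common positive integer does not change phases, and makes $[\alpha]=c_1(L^\vee)$ for a line bundle $L$. With $\omega'=\omega_\varepsilon$, statement (i) of Theorem B follows from (6), and (ii) from Proposition 4.1.

If we now vary $\operatorname{Re}\mathfrak p$ and keep $\operatorname{Im}\mathfrak p$ fixed, then by (7) the line bundle is unchanged and $[\omega]$ covers an open set. This proves the assertion about nearby classes. It remains to exhibit borderline arcs.

**Every subcritical phase.** Take $(d_j)=(1,-1,0,\dots,0)$. Put $a_1=a_2=e^{-i\beta}$ with $0<\beta<\pi/2$, and $a_j=e^{i\beta_j}$ with $|\beta_j|<\pi/2$ for $3\le j\le n-1$. Set
$$\Theta=\frac\pi2-2\beta+\sum_{j\ge3}\beta_j .$$
Every $\Theta$ with $|\Theta|<(n-2)\pi/2$ has this form. Equation (5) reads $\theta=\pi/2-\arg(1-e^{2i\beta}z^2)$. Its solution through $0$ has $z=ir+O(r^3)$, so
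$$\theta=\frac\pi2-r^2\sin2\beta+O(r^4).$$
A short piece of this solution is a borderline arc.

**Ample examples for $n\ge4$.** Take $(d_j)=(1,1,-1,0,\dots,0)$ and a small $b>0$. Put
$$a_1=a_2=b+i,\qquad a_3=\frac{1+b^2}{4b}(1+i),\qquad a_j=1+i\quad(j\ge4).$$
Let $F(z)=2\arg(a_1+z)+\arg(a_3-z)$. Choose $\Theta$ so that (5) becomes $\theta=-\pi/2+F(0)-F(z)$. Then $\Theta=(n-1)\pi/4+O(b)$, which is subcritical.

Consider the triangle
$$\mathcal T=\{\operatorname{Re}z\ge0,\ \operatorname{Im}z\le1,\ \arg(a_1+z)\ge\pi/8\}.$$
On its vertical side $F$ is strictly concave, and by the choice of $a_3$ it has a critical point at $0$. On $\mathcal T$ we also have
$$\frac{\partial F}{\partial\operatorname{Re}z}=-\frac{2\sin\arg(a_1+z)}{|a_1+z|}+O(b)<0 .$$
Hence on $\mathcal T\setminus\{0\}$,
$$-\frac\pi2<\theta=\frac\pi2-2\arg(a_1+z)+O(b)\le\frac\pi4+O(b).$$

The solution through $0$ has $z=-ir+O(r^3)$ and $\theta=-\pi/2+Cr^2+O(r^3)$ with $C>0$. It enters $\mathcal T$ for small $r>0$. While it stays in $\mathcal T$, its real part increases, at a rate bounded below away from $0$. So it must leave $\mathcal T$. It cannot leave through the slanted side, where its direction $\pi/4+O(b)$ points inward. It therefore reaches a point $z_+$ with $\operatorname{Im}z_+=1$.

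Take $z_-$ on this solution just before $0$. Then $\operatorname{Im}(a_j+d_jz_\pm)>0$ and $\operatorname{Im}z_+>\operatorname{Im}z_-$. By (4), the imaginary part of the class (7) is Kähler. These inequalities survive the shortening and the perturbations made above.

The complex conjugate of this arc is a borderline arc of phase $-\Theta$ for the conjugate parameters. Apply the construction to it, and then replace $\alpha$ by $-\alpha$. This gives an example of phase $\Theta$ with $L^\vee$ ample, and completes the proof of Theorem B. ∎
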